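\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\al{\bm{\alpha}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\be{\mathbf{e}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}

\title{On Hermite's problem for the $p$--adic Jacobi--Perron algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hermite asked for a continued fraction algorithm whose periodicity characterizes the algebraic irrationals of a given degree. We prove that such an algorithm exists over $\QQ_p$, for every prime $p$ and every degree. For $m\ge2$, it is the $p$--adic Jacobi--Perron algorithm of Murru and Terracini, with Browkin's function replaced by a computable, locally constant rounding function $\QQ_p^m\to\ZZ[1/p]^m$. The expansion of $(\alpha^{(1)},\ldots,\alpha^{(m)})$ always converges. It is finite if and only if $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ are linearly dependent over $\QQ$, and it is eventually periodic if and only if they form a basis of a number field. The main step is to show that every such basis has a periodic expansion over $\ZZ[1/p]$ satisfying the usual convergence conditions, with a period length depending only on $m$. The same results hold for $m=1$ when three further primes are allowed in the denominators, which gives a $p$--adic analogue of the theorems of Euclid and Lagrange.
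\end{abstract}

\section{Introduction}

The continued fraction of a real number is finite exactly for rationals and eventually periodic exactly for quadratic irrationals. Hermite \cite{Her} asked for an algorithm that recognizes irrationals of higher degree in the same way. His question led to the multidimensional continued fractions (MCFs) of Jacobi \cite{Jac} and Perron \cite{Per}, for which an analogue of Lagrange's theorem has never been established. Positive results have been obtained by using algebraic information about the input, such as its minimal polynomial \cite{Mur} or its conjugates \cite{Kar}.

Over $\QQ_p$ the difficulty is already present in degree two. Lagrange's theorem fails for the algorithms of Schneider and Ruban \cite{Weg,Oot}, and much work has been devoted to Browkin's algorithm \cite{Bro} and its variants, see the survey \cite{Rom}. Finding an algorithm for which Lagrange's theorem holds is described in \cite{BMU} as one of the main open problems of the subject. Bekki \cite{Bek} obtained periodicity for imaginary quadratic irrationals. Saito, Tamura and Yasutomi \cite{STY1} obtained it for all quadratic irrationals, and in \cite{STY2} they proposed an algorithm which is conjecturally periodic in every degree. However, their algorithms take as input an element of a number field, together with its algebraic data, and cannot be run on the digits of an arbitrary $p$--adic number.

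Murru and Terracini \cite{MT1} defined a Jacobi--Perron algorithm on the whole of $\QQ_p^m$, by rounding each complete quotient to a vector of $\ZZ[1/p]^m$ with Browkin's function. They proved that finite expansions represent $\QQ$--linearly dependent numbers, and in \cite{MT2} that periodic expansions represent elements of a number field of degree at most $m+1$. They also found dependent inputs on which the algorithm does not stop, and they did not obtain a converse for periodicity.

In this paper we prove that both converses hold for another choice of the rounding function. We keep the iterative equations, the ring $\ZZ[1/p]$ and the convergence conditions of \cite{MT1}. Each partial quotient is computed from finitely many $p$--adic digits of the current complete quotient, and from nothing else. For every $p$ and every $m\geq2$, the resulting expansion of $(\alpha^{(1)},\ldots,\alpha^{(m)})\in\QQ_p^m$ is
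\begin{itemize}
\item finite if and only if $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ are $\QQ$--linearly dependent;
\item eventually periodic if and only if $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ form a basis of a number field.
\end{itemize}
This is Theorem \ref{thm:main}. It also holds for $m=1$, if three further primes are inverted. To our knowledge, no algorithm working only from $p$--adic digits was known to have the second property in any dimension. Our rounding function is built by an effective induction and has no closed formula, and the number of digits it reads grows with the norm of its argument. We make no claim about its efficiency, or about the expansions given by Browkin's own function.

Section \ref{sec:pre} contains the notation and some general facts. In Section \ref{sec:per} we prove that every basis of a number field has a periodic MCF satisfying the convergence conditions, with a period of bounded length (Theorem \ref{thm:per}). We first solve the problem with $p$--adic partial quotients, arranged in a special position, and then pass to rational ones by means of the bounded generation of $\SL_{m+1}(\ZZ)$. For $m=1$, the link between periodic continued fractions over rings of $S$--integers and products of elementary matrices is due to \cite{BEJ,JLZ}, and $p$--adic convergence for short periods was studied in \cite{CMTV}. The additional difficulty here is that every single partial quotient must satisfy $p$--adic inequalities, so that none of them can be zero. In Section \ref{sec:fin} we study linearly dependent inputs. In Section \ref{sec:alg} we construct the rounding function, and we conclude with a question.

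\section{Preliminaries and notation}\label{sec:pre}

Let $p$ be any prime, let $m\ge1$ and put $d=m+1$. We write $|\cdot|$ for the $p$--adic norm, extended to vectors as the maximum over the coordinates. The partial quotients of our algorithm will have entries in the ring
\[
R=\begin{cases}\ZZ[1/p]&\text{if } m\ge2,\\ \ZZ[1/(p\ell_1\ell_2\ell_3)]&\text{if } m=1,\end{cases}
\]
where $\ell_1,\ell_2,\ell_3$ are any three distinct primes different from $p$. It is a principal ideal domain, and every coset of a nonzero ideal of $R$ is dense in $\QQ_p$. Consequently, the vectors of $R^d$ with coprime entries are dense in $\QQ_p^d$. Moreover, if a linear equation over $R$ has a solution in $R^m$, then its solutions in $R^m$ are dense among those in $\QQ_p^m$.

We say that $\al=(\alpha^{(1)},\ldots,\alpha^{(m)})\in\QQ_p^m$ is \emph{dependent} if $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ are $\QQ$--linearly dependent, and that it is a \emph{field basis} if they form a $\QQ$--basis of a subfield of $\QQ_p$. Put
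\[
\Omega=(p\ZZ_p)^m,\qquad \cD=\{\al\in\QQ_p^m : |\alpha^{(1)}|>1,\ |\alpha^{(1)}|>|\alpha^{(i)}| \text{ for } i=2,\ldots,m\}.
\]
The set $\cD$ is open and closed, and $\cD+\Omega=\cD$. The map
\[
\iota(y)=\frac1{y^{(m)}}\,(1,y^{(1)},\ldots,y^{(m-1)})
\]
is a homeomorphism from $\{y\in\Omega: y^{(m)}\ne0\}$ onto $\cD$, and $|\iota(y)|\ge 1/|y|$.

\begin{definition}
A \emph{rounding function} is a locally constant map $s:\QQ_p^m\to R^m$ such that $|\al-s(\al)|<1$ for all $\al$. The associated \emph{Jacobi--Perron algorithm} is
\begin{equation}\label{eq:alg}
\ba_n=s(\al_n),\qquad \al_{n+1}=T(\al_n):=\iota(\al_n-\ba_n),\qquad n=0,1,2,\ldots
\end{equation}
It \emph{stops} at $\al_n$ if $\alpha_n^{(m)}=a_n^{(m)}$.
\end{definition}

The algorithm of \cite{MT1,MT2} is the case where $s$ is Browkin's function in each coordinate. Over the reals, the use of a general function of the whole vector goes back to Bernstein \cite{Ber}.

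A sequence $(\ba_n)_{n\ge0}$ in $\QQ_p^m$ is \emph{admissible} if $\ba_n\in\cD$ for all $n\ge1$. These are the convergence conditions of \cite{MT1}, and every output of \eqref{eq:alg} satisfies them. We use the matrices
\[
\cA(\ba)=\begin{pmatrix}a^{(1)}&1&\cdots&0\\ \vdots&\vdots&\ddots&\vdots\\ a^{(m)}&0&\cdots&1\\ 1&0&\cdots&0\end{pmatrix},\qquad \cB_{-1}=I,\qquad \cB_n=\cA(\ba_0)\cdots\cA(\ba_n).
\]
We have $\det\cA(\ba)=(-1)^m$. The columns of $\cB_n$ are $A_n,\ldots,A_{n-m}$, where $A_{-j}=\be_j$ is the $j$--th standard basis vector and
\begin{equation}\label{eq:A}
A_n=a_n^{(1)}A_{n-1}+\ldots+a_n^{(m)}A_{n-m}+A_{n-d}.
\end{equation}
The $n$--th convergent is obtained by dividing the first $m$ entries of $A_n$ by the last one. The relation $\al_{n+1}=\iota(\al_n-\ba_n)$ can be written as
\begin{equation}\label{eq:proj}
\cA(\ba_n)(\al_{n+1},1)^T=\alpha_{n+1}^{(1)}\,(\al_n,1)^T.
\end{equation}
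Hence $\al_n$ is dependent, or is a field basis, if and only if the same is true of $\al_{n+1}$.

The next proposition is essentially contained in \cite{MT1,MT2}.

\begin{proposition}\label{prop:conv}
Let $(\ba_n)_{n\geq0}$ be an infinite admissible sequence.
\begin{itemize}
\item[a)] There is a unique sequence $\al_n\in\ba_n+\Omega$ with $\al_{n+1}=\iota(\al_n-\ba_n)$. The convergents tend to $\al_0$, which we call the \emph{value} of the sequence.
\item[b)] If $\ba_{n+l}=\ba_n$ for all $n>k$, then $(\al_0,1)^T$ is an eigenvector of $\cB_{k+l}\cB_k^{-1}$, with an eigenvalue of norm greater than $1$.
\end{itemize}
\end{proposition}
\begin{proof}
We have $\iota^{-1}(\al)=(\alpha^{(2)},\ldots,\alpha^{(m)},1)/\alpha^{(1)}$. So, for $n\ge1$, the map $F_n(y)=\iota^{-1}(\ba_n+y)$ sends $\Omega$ to itself with Lipschitz constant at most $1/|a_n^{(1)}|\le1/p$. Thus there is a unique sequence $y_n\in\Omega$ with $y_{n-1}=F_n(y_n)$, and we put $\al_n=\ba_n+y_n$. The $n$--th convergent is $\ba_0+F_1\circ\cdots\circ F_n(0)$, which proves a). In b), uniqueness gives $\al_{k+l+1}=\al_{k+1}$, and by \eqref{eq:proj} the eigenvalue is $\alpha^{(1)}_{k+2}\cdots\alpha^{(1)}_{k+l+1}$.
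\end{proof}

For any sequence $(\ba_n)$, let $\psi_n$ be the last row of $\cB_{n-1}^{-1}$. It is a linear form whose kernel is spanned by $A_{n-1},\ldots,A_{n-m}$. The entries $a_k^{(i)}$ with $k+d-i=n$ form the $n$--th \emph{diagonal} of the sequence. Each entry lies on exactly one diagonal, and for $n\ge d$ the $n$--th diagonal is $\bb_n=(a^{(1)}_{n-m},\ldots,a^{(m)}_{n-1})$.

\begin{proposition}\label{prop:psi}
\begin{itemize}
\item[a)] The forms $\psi_n,\ldots,\psi_{n+m}$ are linearly independent. If all the partial quotients lie in $R^m$, they are a basis of $R^d$.
\item[b)] The form $\psi_n$ depends only on the diagonals of index at most $n$, and
\begin{equation}\label{eq:psi}
\psi_n=\psi_{n-d}-a^{(1)}_{n-m}\psi_{n-m}-\ldots-a^{(m)}_{n-1}\psi_{n-1}\qquad(n\ge d).
\end{equation}
\item[c)] If each $\ba_n$ is replaced by $\ba_n+\bm\delta_n$, then $\cB_k$ is replaced by
\[
(I+v_0\psi_0)\cdots(I+v_k\psi_k)\,\cB_k,\qquad\text{where } v_n=\sum_{i=1}^m\delta_n^{(i)}A_{n-i}.
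\]
\end{itemize}
\end{proposition}
\begin{proof}
Let $r_n^{(1)},\ldots,r_n^{(d)}$ be the rows of $\cB_{n-1}^{-1}$. From $\cB_{n-1}^{-1}=\cA(\ba_n)\cB_n^{-1}$ we get $r_{n+1}^{(1)}=\psi_n$ and $r_n^{(i)}=a_n^{(i)}\psi_n+r_{n+1}^{(i+1)}$ for $i\le m$. Therefore
\[
r_n^{(i)}=\sum_{j=0}^{m-i}a_{n+j}^{(i+j)}\psi_{n+j}+\psi_{n+d-i}\qquad(i=1,\ldots,d).
\]
This is a unitriangular change of basis, which proves a). The cases $n=0$ and $i=1$ give b). Finally, $\cA(\ba+\bm\delta)=(I+(\bm\delta,0)^T\be_d^T)\cA(\ba)$, so that $\cB_{n-1}\cA(\ba_n+\bm\delta_n)=(I+v_n\psi_n)\cB_n$. Now c) follows by induction.
\end{proof}

We denote by $\Gamma(q)$ the group of matrices of $\SL_d(\ZZ)$ congruent to $I$ modulo $q$. Every conjugate of $\Gamma(q)$ by an element of $\GL_d(\QQ)$ contains some $\Gamma(q')$. We need the following known form of bounded generation, in which it is essential that $\nu$ does not depend on $q$.

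\begin{proposition}\label{prop:bg}
Let $d\ge3$. There is $\nu=\nu(d)$ such that, for every $q\ge1$, every element of $\Gamma(q^2)$ is a product of $\nu$ elementary matrices $I+c\,\be_i\be_j^T$ with $i\neq j$ and $c\in q\ZZ$.
\end{proposition}
\begin{proof}
The group $\Gamma(q^2)$ is generated by the $\SL_d(\ZZ)$--conjugates of the elementary matrices it contains \cite{BMS}. By a theorem of Carter, Keller and Paige \cite[Corollary 3.13]{Mor}, the number of such conjugates needed to write any element is bounded in terms of $d$ only. It remains to factor one conjugate, and we recall the standard computation.

A conjugate has the form $I+q^2v\varphi$, where $v\in\ZZ^d$ is primitive and $\varphi$ is an integral row with $\varphi v=0$. Such a row is an integral combination of the rows $\varphi_{ij}=v_j\be_i^T-v_i\be_j^T$, so we may suppose that $\varphi=c\varphi_{ij}$. Write $v=v'+v''$ with $v'=v_i\be_i+v_j\be_j$, and choose $k\ne i,j$. Then
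\[
I+q^2v\varphi=(I+q^2v''\varphi)\,[\,I+qv'\be_k^T,\ I+q\be_k\varphi\,],
\]
where the bracket is the group commutator. In each matrix on the right, the column and the row have disjoint supports. So each is a product of at most $2d$ elementary matrices of the required kind.
\end{proof}

\section{On periodic expansions of algebraic irrationals}\label{sec:per}

In this section $\al$ is a field basis, $K\subset\QQ_p$ is the field it generates and $x=(\al,1)^T$. The period of our expansion will come from the following unit.

\begin{lemma}\label{lem:unit}
There are $\gamma\in\SL_d(\ZZ[1/p])$, a $\gamma$--stable decomposition $\QQ_p^d=\QQ_px\oplus V$ and an integer $h\ge1$ such that
\[
\gamma x=ux,\qquad |u|=p^{mh},\qquad \gamma|_V=u\,p^{dh}\kappa,
\]
where all the eigenvalues of $\kappa\in\GL(V)$ have norm $1$. Moreover, $V\cap\QQ^d=0$, and $\kappa^N\to I$ along a sequence of integers $N\to\infty$.
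\end{lemma}
\begin{proof}
Let $\mathfrak p$ be the prime of $K$ given by the inclusion in $\QQ_p$, and write $\mathfrak p^{h_0}=(\pi)$ with $h_0\ge1$. Since $K_{\mathfrak p}=\QQ_p$, the element $p^{h_0}/\pi^d$ is a unit of $\mathcal O_K[1/p]$ of norm $\pm1$. Its valuation is $-mh_0$, and its other $m$ conjugates in $\overline{\QQ}_p$ have valuation $h_0$. The $\ZZ[1/p]$--module spanned by the entries of $x$ is commensurable with $\mathcal O_K[1/p]$, so it is preserved by some positive even power $u$ of this unit. We define $\gamma$ by $\gamma x=ux$.

The eigenvalues of $\gamma$ are the conjugates of $u$, and this gives the decomposition. Since $u$ is a simple eigenvalue, it generates $K$, and so $\gamma$ has no proper nonzero invariant subspace over $\QQ$. Hence $V\cap\QQ^d=0$. Finally, $\kappa$ is an automorphism of some $\ZZ_p$--lattice in $V$, so that $\kappa^{k!}\to I$.
\end{proof}

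We now fix some constants depending only on $m$. If $m=1$, put $L=3$. If $m\ge2$, put $L=4d^2\nu+2d+1$, and call the indices
\[
n_k=2dk,\qquad k=1,\ldots,2d\nu,
\]
\emph{special}. We give them labels $j(k)\in\{1,\ldots,d\}$ by the rule $j(2i-1)=j(2i)\equiv i\pmod d$. In both cases $L$ is prime to $d$, and we put $n^*=2m+dL$.

First we construct a periodic expansion whose partial quotients are $p$--adic.

\begin{proposition}\label{prop:model}
For every $M>0$ there is an admissible sequence $\ba_0,\ldots,\ba_{n^*}$ in $\QQ_p^m$, with $|\ba_n|>M$ for $n\ge1$, such that
\begin{equation}\label{eq:close}
\cB_{n^*}=G\,\cB_{2m},
\end{equation}
where $G$ is, up to sign, a positive power of $\gamma$. If $m\ge2$, we can also find a basis $w_1,\ldots,w_d$ of $\QQ_p^d$ such that
\begin{itemize}
\item[a)] the plane $\Pi_k$ spanned by $A_{n_k}$ and $A_{n_k+1}$ contains $w_{j(k)}$;
\item[b)] $\Pi_{2i-1}\ne\Pi_{2i}$ for all $i$;
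\item[c)] no $w_j$ is proportional to any of $A_0,\ldots,A_{n^*}$.
\end{itemize}
\end{proposition}
\begin{proof}
We choose the directions of the vectors $A_n$ as points of the affine space $x+V$, and afterwards we rescale them.

Take a basis $w_j=x+\eta_j$ with $\eta_j\in V\setminus\{0\}$. Since $\be_j\notin V$, we can write $\be_j=\lambda_{-j}(x+\bar\zeta_{-j})$ with $\bar\zeta_{-j}\in V$, for $j=1,\ldots,d$. Any $m$ of these $\bar\zeta_{-j}$ are independent, because no entry of $x$ vanishes. Extend them to a sequence $(\bar\zeta_n)_{n\ge-d}$ in $V$ which has period $L$ for $n\ge m$, satisfies $\bar\zeta_{n_k}=\eta_{j(k)}$, and in which any $m$ consecutive terms are independent. A generic choice of the free terms works, since the prescribed terms among any $m$ consecutive ones are independent.

Let $N\to\infty$ as in Lemma \ref{lem:unit}; all implied constants below are independent of $N$. Put
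\[
\rho=p^{hN},\qquad c_n=\max(n+1,0),\qquad f_n=c_n+\ldots+c_{n-m},\qquad \varepsilon_n=p^{hNf_n}.
\]
Then $|\varepsilon_n|=\rho^{-f_n}$. We have $f_n>f_{n-1}$ for $n\ge0$, and $f_{n+L}=f_n+dL$ for $n\ge m$. Put $g=\gamma^{NL}$ and $\mu=u^{NL}$, and define
\begin{align*}
P_n&=x+\varepsilon_n\bar\zeta_n&&\text{if $-d\le n<m+L$ and $n$ is not special},\\
P_n&=(1-\varepsilon_n)P_{n+1}+\varepsilon_nw_{j(k)}&&\text{if } n=n_k,\\
P_{n+L}&=\mu^{-1}gP_n&&\text{if } n\ge m.
\end{align*}
In every case $P_n=x+\varepsilon_n\zeta_n$, where $\zeta_n\in V$ and $\zeta_n\to\bar\zeta_n$. For indices $t_0<\ldots<t_m$ we have
\begin{equation}\label{eq:det}
\det(P_{t_0},\ldots,P_{t_m})=\sum_{k=0}^m\pm\Big(\prod_{i\ne k}\varepsilon_{t_i}\Big)\det\big(x,(\zeta_{t_i})_{i\ne k}\big).
\end{equation}
The norm of this determinant is $O(|\varepsilon_{t_0}\cdots\varepsilon_{t_{m-1}}|)$. It has exactly this order if $t_m\ge0$ and $t_0,\ldots,t_{m-1}$ are consecutive, since then the term $k=m$ dominates. In particular $\Delta_n=\det(P_n,\ldots,P_{n-m})$ satisfies $|\Delta_n|\asymp\rho^{-(f_{n-1}+\ldots+f_{n-m})}$, and this also holds for $n=-1$. For large $N$ we can therefore define
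\[
\lambda_n=(-1)^m\lambda_{n-d}\,\frac{\Delta_{n-1}}{\Delta_n},\qquad A_n=\lambda_nP_n\qquad(0\le n\le n^*).
\]
Then $\det(A_n,\ldots,A_{n-m})=(-1)^m\det(A_{n-1},\ldots,A_{n-d})$. This means that the coefficient of $A_{n-d}$ in the expression of $A_n$ in terms of $A_{n-1},\ldots,A_{n-d}$ is $1$. Hence \eqref{eq:A} holds for a unique $\ba_n\in\QQ_p^m$.

Since $|\Delta_{n-1}/\Delta_n|\asymp\rho^{f_{n-1}-f_{n-d}}$, induction gives
\[
|\lambda_n|\asymp\rho^{c_{n-1}+\ldots+c_{n-m}},\qquad|\lambda_n\varepsilon_n|\asymp\rho^{-c_n}.
\]
By Cramer's rule, $\pm a_n^{(j)}$ is the determinant of $A_n,\ldots,A_{n-d}$ with $A_{n-j}$ omitted. So \eqref{eq:det} gives
\[
|a_n^{(1)}|\asymp\rho^{c_{n-1}-c_{n-d}},\qquad|a_n^{(j)}|=O(\rho^{c_{n-j}-c_{n-d}}).
\]
For $n\ge1$ and $j\ge2$ we have $c_{n-1}>c_{n-j}$. Thus, for large $N$, the sequence is admissible and $|\ba_n|>M$ for $n\geq1$.

For $n\ge2m$ we have $\Delta_{n+L}=\mu^{-d}\Delta_n$. So the ratio $\Delta_{n-1}/\Delta_n$ has period $L$ for $n>2m$, and its product over a period is $\mu^d$. Since $d$ is prime to $L$, for $m\le n\le2m$ we get
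\[
\frac{\lambda_{n+dL}}{\lambda_n}=(-1)^{mL}\prod_{i=1}^L\frac{\Delta_{n+id-1}}{\Delta_{n+id}}=(-1)^{mL}\mu^d.
\]
As $P_{n+dL}=\mu^{-d}g^dP_n$, this proves \eqref{eq:close} with $G=(-1)^{mL}g^d$.

Property a) holds by construction, and c) holds for large $N$ because $P_n\to x$ for $n\ge0$. For b), put $n=n_{2i-1}+1$, $n'=n_{2i}+1$ and $w=w_{j(2i)}$. If the two planes coincide, then $w,P_n,P_{n'}$ are collinear. But $w-P_{n'}\to\bar\zeta_{n-1}$ and $(P_n-P_{n'})/\varepsilon_n\to\bar\zeta_n$, and these limits are independent.
\end{proof}

We must now move the partial quotients into $R^m$ while keeping \eqref{eq:close} exactly. For $m\ge2$ we use two approximation lemmas. The first one preserves the incidences a). Objects attached to an approximating sequence $(\ba'_n)$ are denoted by a prime.

\begin{lemma}\label{lem:head}
Let $m\ge2$, with the notation of Proposition \ref{prop:model}. There are $\ba'_0,\ldots,\ba'_L\in R^m$ and $w'_1,\ldots,w'_d\in R^d$, arbitrarily close to $\ba_0,\ldots,\ba_L$ and $w_1,\ldots,w_d$, such that $w'_{j(k)}\in\Pi'_k$ for all $k$.
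\end{lemma}
\begin{proof}
Choose each $w'_j$ with coprime entries. Then choose the diagonals one at a time, in increasing order. It is enough to show that each choice can be made as close as we wish to the original diagonal, provided the earlier choices are close enough. Only the diagonals of index $n_k-1,\ldots,n_k+m$ need care, and these ranges are disjoint.

Fix $t=n_k$, and put $z_n=\psi_nw_{j(k)}$ and $z'_n=\psi'_nw'_{j(k)}$. The forms $\psi_{t+2},\ldots,\psi_{t+m}$ are a basis of the annihilator of $\Pi_k$. So $z_{t+2}=\ldots=z_{t+m}=0$, and we need the same for $z'$. By \eqref{eq:psi},
\[
z'_n=z'_{n-d}-\bb'_n\cdot Z'_n,\qquad Z'_n=(z'_{n-m},\ldots,z'_{n-1}).
\]
The common kernel of $\psi_{n-m},\ldots,\psi_{n-1}$ is spanned by $A_{n-d}$. Hence, by c), $Z'_n$ is close to a nonzero vector for all the indices considered. If the entries of $Z'_n$ are coprime, it follows that we can give $z'_n$ any value in $R$ close to $z_n$, with $\bb'_n\in R^m$ close to $\bb_n$.

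Choose $\bb'_{t-1}$ so that $z'_{t-1}\ne0$. Then the ideal $\mathfrak a=(z'_{t-m+1},\ldots,z'_{t-1})$ is nonzero. By Proposition \ref{prop:psi} a), the elements $z'_{t-d},\ldots,z'_{t-1}$ are coprime, so $z'_{t-d}$ and $z'_{t-m}$ do not both vanish modulo any prime dividing $\mathfrak a$. By a congruence condition on the first entry of $\bb'_t$, we can make $z'_t$ prime to $\mathfrak a$, and we can also require $z'_t\neq0$. Now $Z'_{t+1}$ has coprime entries, and we choose $\bb'_{t+1}$ so that $z'_{t+1}\equiv1\pmod{z'_t}$. For $t+2\le n\le t+m$, the vector $Z'_n$ contains both $z'_t$ and $z'_{t+1}$, so we can make $z'_n=0$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $m\ge2$ and $\tau\ge\max(2d,d\nu)$, and put $\Phi(\ba_0,\ldots,\ba_{\tau-1})=\cA(\ba_0)\cdots\cA(\ba_{\tau-1})$. Let $\mathcal U$ be an open subset of $\cD^\tau$. Then $\Phi(\mathcal U)$ is open in the set of matrices of determinant $(-1)^{m\tau}$. Moreover, for every $W\in\Phi(\mathcal U)\cap\GL_d(R)$ and every $q\geq1$, the set $\Phi(\mathcal U\cap R^{m\tau})$ meets $W\,\Gamma(q)$.
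\end{lemma}
\begin{proof}
We show that $\Phi$ is a submersion on $\cD^\tau$. By Proposition \ref{prop:psi} c), we must check that the matrices $v\psi_n$, with $n<\tau$ and $\psi_nv=0$, span the matrices of trace zero. If a matrix $X$ is orthogonal to all of them for the trace form, then $\psi_nX=\chi_n\psi_n$ for some scalars $\chi_n$. For $d\le n<2d$, formula \eqref{eq:psi} expresses $\psi_n$ in a basis of eigenvectors, with nonzero coefficients at $\psi_{n-d}$ and $\psi_{n-d+1}$. Hence $\chi_{n-d}=\chi_n=\chi_{n-d+1}$. It follows that $X$ is scalar, as required.

Write $q=p^eq_0$ with $p\nmid q_0$. The matrix $J=\cA(0)$ is a cyclic permutation of order $d$, and $\cA(\ba)=(I+(\ba,0)^T\be_d^T)J$. So every elementary matrix is a product of $d$ matrices $\cA(\cdot)$. Every element of $\SL_d(\ZZ/q_0\ZZ)$ lifts to $\SL_d(\ZZ)$, and so it is a product of $\nu$ elementary matrices. Applying this to $WJ^{d\nu-\tau}$, we see that the equation $\Phi=W$ is solvable modulo $q_0$. Choose a point of $R^{m\tau}$ which is congruent to such a solution and $p$--adically close to a solution in $\mathcal U$. At this point $W^{-1}\Phi$ belongs to $\SL_d(\ZZ[1/p])$ and is congruent to $I$ modulo $q_0$ and modulo $p^e\ZZ_p$. Hence it lies in $\Gamma(q)$.
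\end{proof}

For $m=1$ we use instead a short division chain with prescribed valuations. The use of primitive roots to shorten division chains is due to Cooke and Weinberger \cite{CW}, see also \cite{Vse}, and the counting argument below is that of Gupta and Murty \cite{GM}. We need the following result of Heath-Brown \cite[Lemma 1]{HB}. \emph{Suppose that $16\mid k$ and $\gcd(r,k)=\gcd(\frac{r-1}2,k)=1$. Then there is $\theta\in(\frac14,\frac12]$ such that, for $\gg X/\log^2X$ primes $q'\le X$ with $q'\equiv r\pmod k$, every prime factor of $\frac{q'-1}2$ is at least $(\frac{q'-1}{2})^\theta$.}

\begin{lemma}\label{lem:chain}
Let $m=1$, let $z_0,z_1\in R$ be nonzero and coprime, and let $v_2,v_3,v_4\in\ZZ$. There are $z_2,z_3\in R$ and $z_4\in R^\times$, with $|z_i|=p^{-v_i}$, such that $z_{i+1}\equiv z_{i-1}\pmod{z_i}$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem we can take $z_2=p^{v_2}q$, where $q$ is a large prime. Choose $\epsilon=\pm1$ and $r\in\ZZ$ such that
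\[
r\equiv\epsilon p^{-v_3}z_1\not\equiv1\pmod q,\qquad r\equiv3\pmod{16}.
\]
Consider the primes $q'\le X$ given by Heath-Brown's result for $k=16q$, discarding those that are units of $R$. The index in $(\ZZ/q'\ZZ)^\times$ of the subgroup generated by $-1,\ell_1,\ell_2,\ell_3$ divides $(q'-1)/2$. If this subgroup is proper, its order is therefore at most $Y=2X^{1-\theta}$. In that case $q'$ divides the numerator of $\ell_1^{e_1}\ell_2^{e_2}\ell_3^{e_3}-1$, for some integers $e_i\in[-Y^{1/3},Y^{1/3}]$ which are not all zero. These numerators have altogether $O(Y^{4/3})=o(X/\log^2X)$ prime factors. Hence the subgroup is the whole group for some large $q'$. Put $z_3=\epsilon p^{v_3}q'$, and choose $z_4=\pm p^{v_4}\ell_1^{e_1}\ell_2^{e_2}\ell_3^{e_3}$ congruent to $z_2$ modulo $q'$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:per}
Let $\al\in\QQ_p^m$ be a field basis and let $M>0$. Then $\al$ is the value of an eventually periodic admissible sequence $(\ba_n)$ in $R^m$ with $|\ba_n|>M$ for all $n\ge1$. It can be taken with a preperiod of length at most $2m+2$ and a period of length $dL$, which depends only on $m$.
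\end{theorem}
\begin{proof}
Start from the sequence of Proposition \ref{prop:model}. It is enough to find an admissible sequence in $R^m$, with the same norms for $n\geq1$, which satisfies $\cB_{k+dL}=G\cB_k$ for $k=2m$ or $k=2m+1$. Indeed, we then repeat the terms of index $k+1,\ldots,k+dL$ periodically. The only eigenvectors of $G$ whose eigenvalue has norm greater than $1$ are the multiples of $x$, so the value is $\al$ by Proposition \ref{prop:conv} b).

\emph{The case $m\ge2$.} Apply Lemma \ref{lem:tail} to $\mathcal U=\prod_{n=L+1}^{n^*}(\ba_n+\Omega)$. By \eqref{eq:close}, the open set $\Phi(\mathcal U)$ contains $\cB_L^{-1}G\cB_{2m}$. Take approximations as in Lemma \ref{lem:head}, so close that $\ba'_n\in\ba_n+\Omega$, the $w'_j$ form a basis, $\Pi'_{2i-1}\ne\Pi'_{2i}$, and
\[
W:=(\cB'_L)^{-1}G\,\cB'_{2m}\in\Phi(\mathcal U).
\]
Call a \emph{correction} the addition of vectors of $p\ZZ^m$ to the $\ba'_n$ with $n\in I_k=[n_k+2,n_k+m]$, for $k=1,\ldots,2d\nu$. A correction preserves admissibility, the norms and the matrix $\cB'_{2m}$.

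We claim that there is $q$ such that corrections can replace $\cB'_L$ by $E\cB'_L$, for any $E\in\Gamma(q)$. Let $\varphi_1,\ldots,\varphi_d$ be the basis dual to $w'_1,\ldots,w'_d$. Fix $i$ and put $j=j(2i)$. The planes $\Pi'_{2i-1}$ and $\Pi'_{2i}$ meet in the line spanned by $w'_j$. So the forms $\psi'_n$ with $n\in I_{2i-1}\cup I_{2i}$ span the annihilator of $w'_j$, and for $l\ne j$ we can write $\varphi_l=\sum t_n\psi'_n$ with $t_n\in\QQ$. For these $n$, the vector $w'_j$ is a rational combination of $A'_{n-1},\ldots,A'_{n-m}$. Hence there is $q_1\geq1$ such that, for all $c\in q_1\ZZ$, the choice $v_n=c\,t_nw'_j$ in Proposition \ref{prop:psi} c) comes from a correction. It contributes the factor
\[
\prod_{n\in I_{2i-1}\cup I_{2i}}(I+c\,t_nw'_j\psi'_n)=I+c\,w'_j\varphi_l,
\]
which is an elementary matrix in the basis $(w'_j)$. We can use the same $q_1$ for all $i$ and $l$. As $i$ runs from $1$ to $d\nu$, the label $j$ runs $\nu$ times through $1,\ldots,d$. So we obtain every product of $\nu$ such elementary matrices. By Proposition \ref{prop:bg}, these products include a rational conjugate of $\Gamma(q_1^2)$, and the claim follows.

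Choose $q'$ such that conjugation by $\cB'_LW$ sends $\Gamma(q')$ into $\Gamma(q)$. Lemma \ref{lem:tail} gives $(\ba'_{L+1},\ldots,\ba'_{n^*})\in\mathcal U$, with entries in $R$, whose product $W'$ lies in $W\Gamma(q')$. Then $E=\cB'_LW(\cB'_LW')^{-1}$ belongs to $\Gamma(q)$. After the corresponding correction, the product of all the matrices is $E\cB'_LW'=\cB'_LW=G\cB'_{2m}$, as required.

\emph{The case $m=1$.} Here $n^*=8$. Define $z_9=0$, $z_8=1$ and $z_{n-1}=a_nz_n+z_{n+1}$ for $3\le n\le8$, so that $|z_{n-1}|=|a_nz_n|$. The first column of $\cB_2^{-1}G\cB_2=\cA(a_3)\cdots\cA(a_8)$ is $(z_2,z_3)^T$, and its second column has smaller norm. Take $a'_0,a'_1,a'_2\in R$ close to $a_0,a_1,a_2$. Then $W=(\cB'_2)^{-1}G\cB'_2\in\SL_2(R)$ has first column $(z'_2,z'_3)^T$ with $|z'_n|=|z_n|$, and its second column still has smaller norm.

Lemma \ref{lem:chain} gives $z'_4,z'_5,z'_6$ with $|z'_n|=|z_n|$, the last of them a unit. Let $z'_7$ be the power of $p$ of norm $|z_7|$, and put $z'_8=1$, $z'_9=0$. Then
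\[
a'_n=\frac{z'_{n-1}-z'_{n+1}}{z'_n}\in R,\qquad|a'_n|=|a_n|\qquad(3\le n\le8).
\]
The product $W'=\cA(a'_3)\cdots\cA(a'_8)$ has the same first column and the same determinant as $W$. So $W=W'\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c\in R$, and comparing the second columns gives $|c|<1$. With $a'_9=a'_3+c$ we get $\cB'_9=\cB'_2W\cA(a'_3)=G\cB'_3$.
\end{proof}

\section{On the finiteness for linearly dependent inputs}\label{sec:fin}

For $m\ge2$ there are uncountably many dependent inputs, so we must treat all the solutions of a linear relation at once. From now on, a \emph{hyperplane} is a set
\[
H=\{\al\in\QQ_p^m: S(\al)=0\},\qquad S(\al)=S_1\alpha^{(1)}+\ldots+S_m\alpha^{(m)}+S_d,
\]
where $S_1,\ldots,S_d\in R$ are coprime and $S_1,\ldots,S_m$ are not all zero. As in \cite{MT2}, we follow the relation along the expansion. For $\ba\in R^m$ we have
\[
(S_1,\ldots,S_d)\,\cA(\ba)=(S(\ba),S_1,\ldots,S_m).
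\]
If the first $m$ entries on the right vanish, then $H=\{\alpha^{(m)}=a^{(m)}\}$, and we say that $\ba$ \emph{stops} $H$. Otherwise the right-hand side defines a hyperplane $H^{\ba}$. By \eqref{eq:proj}, if $\al\in H$ and $\iota(\al-\ba)$ is defined, then $\iota(\al-\ba)\in H^{\ba}$.

Let $g$ be the order of the finite ring $R/(S_1,\ldots,S_m)$, and let $S_i$ be the first nonzero coefficient. We define the \emph{weight} of $H$ by
\[
\omega(H)=\begin{cases}m+g&\text{if } g>1,\\ m&\text{if $g=1$ and $S_i\notin R^\times$},\\ m-i&\text{if } S_i\in R^\times.\end{cases}
\]

\begin{lemma}\label{lem:weight}
For every hyperplane $H$ there are $c\in S(R^m)$ of arbitrarily small norm with the following property: every $\ba\in R^m$ with $S(\ba)=c$ either stops $H$ or satisfies $\omega(H^{\ba})<\omega(H)$.
\end{lemma}
\begin{proof}
We have $S(R^m)=S_d+gR$. If $g>1$, then for every $N$ this set contains some $c=p^Nc_0$, where $c_0$ is an integer with $0<c_0<g$. The new value of $g$ is then at most $c_0$. In the second case take $c=p^N$, and the new weight is $m-1$. In the third case take $c=0$. Then $\ba$ stops $H$ if $i=m$, and otherwise the new weight is $m-i-1$.
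\end{proof}

A locally constant function cannot treat two hyperplanes independently near their intersection, so we give them an order of priority. A \emph{list} is a finite sequence $\cL=(H_1,\ldots,H_r)$ of distinct hyperplanes. A point $\al$ lies \emph{on} $\cL$ if it belongs to some $H_i$. Its \emph{rank} with respect to $\cL$ is then the pair $(i,\omega(H_1))$, with $i$ minimal. Ranks are well ordered lexicographically. Adding hyperplanes at the end of the list does not change the rank of $\al$, and deleting hyperplanes that do not contain $\al$ does not increase it.

\begin{definition}
A \emph{marking} is a finite family of disjoint balls $O\subset\Omega\setminus\{0\}$, each with a list $\cL_O$. A point $\al\in\cD$ is \emph{marked} if $\iota^{-1}(\al)$ belongs to one of these balls $O$ and $\al$ lies on $\cL_O$. Its rank is then its rank with respect to $\cL_O$.
\end{definition}

The balls of a marking stay away from $0$, so there is always room for further balls close to $0$.

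\begin{proposition}\label{prop:sweep}
Let $C\subset\QQ_p^m$ be compact and open, let $\cL$ be a list and let $0<\epsilon<1$. There are a locally constant map $s:C\to R^m$ with $|\al-s(\al)|<\epsilon$, and a marking whose balls lie in $\{|y|<\epsilon\}$, with the following property. For every $\al\in C$ lying on $\cL$, either the algorithm stops at $\al$, or $T(\al)$ is marked and its rank is smaller than that of $\al$ with respect to $\cL$.
\end{proposition}
\begin{proof}
We use induction on the length $r$ of $\cL$. For $r=0$ the density of $R$ is enough. Let $r\ge1$ and put $E=H_1\cap\ldots\cap H_r$. Apply Lemma \ref{lem:weight} to $H_1$, taking $c$ so small that
\[
F=\{y\in\QQ_p^m: S_1y^{(1)}+\ldots+S_my^{(m)}=-c\}
\]
contains a point $y_0$ with $|y_0|<\epsilon$. We take $y_0\ne0$, which is possible unless $m=1$ and $c=0$.

Divide $C$ into balls of a small radius $\delta<\epsilon$, with $\delta<|y_0|$ if $y_0\ne0$. Let $C_1,\ldots,C_k$ be those that meet $E$, and choose $\bm\beta_j\in C_j\cap E$. If $r=1$, put $y_j=y_0$ for all $j$. If $r\ge2$ and $E\ne\emptyset$, then $\dim E\le m-2$, so that $k=O(\delta^{2-m})$. On the other hand, the set $\{y\in F:|y|=|y_0|\}$ meets $\gg\delta^{1-m}$ balls of radius $\delta$. So, for small $\delta$, we can choose $y_1,\ldots,y_k$ in this set and in distinct balls.

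Since $S(\bm\beta_j-y_j)=c$, there is $\ba_j\in R^m$ with $S(\ba_j)=c$ and $|\bm\beta_j-y_j-\ba_j|\le\delta$. Put $s=\ba_j$ on $C_j$. Then $O_j=C_j-\ba_j$ is the ball of radius $\delta$ about $y_j$. We give it the list of the hyperplanes $H_i^{\ba_j}$, in their original order, omitting those $H_i$ that $\ba_j$ stops. If $r=1$, all these balls and lists coincide, and we keep one copy. We discard a ball whose list is empty, which is always the case if $y_0=0$.

Suppose that $\al\in C_j$ has rank $(i,\omega(H_1))$ and that the algorithm does not stop at $\al$. Then $T(\al)\in H_i^{\ba_j}$. If $\ba_j$ stops $H_1$, this hyperplane has position less than $i$ in the new list. Otherwise its position is at most $i$, and the weight of the first hyperplane has decreased. In both cases the rank decreases.

The rest of $C$ is compact, open and disjoint from $E$. So it is a finite disjoint union of balls, each of which misses some $H_i$. We apply the inductive hypothesis to these balls in turn, with the shortened lists. Each time we take $\epsilon$ so small that the new balls of the marking are disjoint from the previous ones.
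\end{proof}

\section{On the construction of the rounding function}\label{sec:alg}

We define $s$ on larger and larger sets. The \emph{orbit} of $\al_0$ is its sequence of complete quotients, as far as it is defined. A \emph{partial algorithm} consists of a compact open set $X\subset\QQ_p^m$, a locally constant map $s:X\to R^m$ with $|\al-s(\al)|<1$, and a marking, such that:
\begin{itemize}
\item[(P1)] every infinite orbit contained in $X$ consists of field bases and is eventually periodic, with period at most $dL+2m+2$;
\item[(P2)] if $\al\in X$ is marked, then either the algorithm stops at $\al$, or $T(\al)$ is marked and has smaller rank.
\end{itemize}
An \emph{extension} is a partial algorithm obtained by enlarging $X$ and the marking, without changing the old values of $s$, the old balls or their lists.

\begin{lemma}\label{lem:A}
Let $\bm\beta$ be a field basis. Every partial algorithm on $X$ has an extension to a set $Y$ which contains the whole infinite orbit of $\bm\beta$. Moreover, $T$ is defined on $Y\setminus X$, and $T(Y\setminus X)$ is bounded and disjoint from $X$.
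\end{lemma}
\begin{proof}
The algorithm cannot stop at a field basis. If the orbit of $\bm\beta$ stays in $X$, take $Y=X$. Otherwise let $\al_0$ be its first point outside $X$. Apply Theorem \ref{thm:per} to $\al_0$, with $M$ greater than the norms of all points of $X\cup\{\al_0\}$. The complete quotients $\al_n$ of this expansion lie outside $X$. Let $e$ be minimal such that $\al_{e+1}=\al_f$ for some $f\le e$. Then $f\ge1$ and $e<dL+2m+2$.

The $\al_n$ are field bases, so they lie on no hyperplane. Choose disjoint balls $U'_0,\ldots,U'_e$ about them, disjoint from $X$ and from all the hyperplanes in the lists of the marking, and put $U'_{e+1}=U'_f$. Then choose balls $U_n\subset U'_n\cap(\ba_n+\Omega)$ about $\al_n$, so small that $\al\mapsto\iota(\al-\ba_n)$ is defined on $U_n$ and maps it into $U'_{n+1}$. Put $s=\ba_n$ on $U_n$ and $Y=X\cup U_0\cup\ldots\cup U_e$.

No marked point has been added, so (P2) holds. Suppose that an infinite orbit contained in $Y$ meets $U_n$. From then on it visits the same balls as the orbit of $\al_n$, and so it has the same partial quotients. By Proposition \ref{prop:conv} a), it passes through $\al_n$. This proves (P1).
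\end{proof}

\begin{lemma}\label{lem:B}
Let $H_1,\ldots,H_k$ be hyperplanes. Every partial algorithm on $Y$ can be extended to any given ball $X'\supset Y$ centered at $0$, in such a way that the following holds. If an orbit starts in $Y\cap(H_1\cup\ldots\cup H_k)$, and its first point $\al$ outside $Y$ belongs to $X'$, then either the algorithm stops at $\al$ or $T(\al)$ is marked.
\end{lemma}
\begin{proof}
Let $K_t$ be the set of $\al_0\in Y\cap(H_1\cup\ldots\cup H_k)$ such that $\al_1,\ldots,\al_t$ are defined and lie in $Y$. It is compact, because $s$ is locally constant and $\iota^{-1}(Y\cap\cD)$ is compact. By (P1) the intersection of the $K_t$ is empty, so $K_t=\emptyset$ for some $t$. Hence the points $\al$ of the statement lie on a finite set $\mathcal H$ of hyperplanes, namely those obtained from $H_1,\ldots,H_k$ by at most $t$ operations $H\mapsto H^{\ba}$ with $\ba\in s(Y)$.

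Divide $X'\setminus Y$ into the compact open sets
\[
C_O=\{\al\in(X'\setminus Y)\cap\cD:\iota^{-1}(\al)\in O\},
\]
where $O$ runs through the balls of the marking, and the remaining part $C$. Apply Proposition \ref{prop:sweep} to these sets in turn. On $C_O$ use the list $\cL_O$ followed by the other elements of $\mathcal H$, and on $C$ use $\mathcal H$ in any order. Each time, take $\epsilon$ so small that $1/\epsilon$ exceeds the radius of $X'$ and the new balls are disjoint from all the previous ones.

Then $T$ sends no point of $X'\setminus Y$ into $X'$, so (P1) is preserved. The new balls mark no point of $X'$. Thus (P2) and the last assertion follow from Proposition \ref{prop:sweep}.
\end{proof}

We call a rounding function \emph{computable} if there is a procedure which, given $k$, outputs a finite partition of $p^{-k}\ZZ_p^m$ into balls and the constant value of the function on each of them. In particular, $s(\al)$ can be computed from finitely many digits of $\al$.

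\begin{theorem}\label{thm:main}
For every prime $p$ and every $m\ge1$ there is a computable rounding function $s:\QQ_p^m\to R^m$ whose Jacobi--Perron algorithm has the following properties, for every $\al\in\QQ_p^m$.
\begin{itemize}
\item[a)] The expansion of $\al$ is finite if and only if $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ are linearly dependent over $\QQ$. When it is infinite, it converges to $\al$.
\item[b)] The expansion of $\al$ is infinite and eventually periodic if and only if $1,\alpha^{(1)},\ldots,\alpha^{(m)}$ form a basis of a number field. The length of the period is then bounded in terms of $m$ only.
\end{itemize}
\end{theorem}
\begin{proof}
Enumerate the field bases as $\bm\beta_1,\bm\beta_2,\ldots$ and the hyperplanes as $H_1,H_2,\ldots$. Start from $X_0=\emptyset$ and the empty marking. At stage $k$, first apply Lemma \ref{lem:A} to $\bm\beta_k$, obtaining $Y_k\supset X_{k-1}$. Then apply Lemma \ref{lem:B} to $H_1,\ldots,H_k$ and to a ball $X_k$ containing $Y_k$, $T(Y_k\setminus X_{k-1})$ and $p^{-k}\ZZ_p^m$. This defines a rounding function $s$ on $\QQ_p^m$. Convergence follows from Proposition \ref{prop:conv}.

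Every field basis has an eventually periodic expansion, with bounded period, by Lemma \ref{lem:A} and (P1). Conversely, an eventually periodic expansion has a bounded orbit. This orbit lies in some $X_k$, so it consists of field bases by (P1). This proves b).

If the algorithm stops at $\al_n$, then $\al_n$ is dependent, and so is $\al_0$. Conversely, suppose that $\al_0\in H_j$ has an infinite orbit. By (P2) and the well ordering of ranks, no point of this orbit is marked at any stage. By (P1), the orbit is contained in no $X_k$ or $Y_k$. Choose $k_0\ge j$ with $\al_0\in X_{k_0}$. Let $\al_n$ be the first point of the orbit outside $X_{k_0}$, and let $k>k_0$ be minimal with $\al_n\in X_k$. If $\al_n\notin Y_k$, it is the first point of the orbit outside $Y_k$. If $\al_n\in Y_k$, then $\al_n\in Y_k\setminus X_{k-1}$, and by Lemma \ref{lem:A} the orbit stays in this set until it leaves $Y_k$. In both cases its first point outside $Y_k$ belongs to $X_k$. By Lemma \ref{lem:B} the next point is marked, a contradiction. This proves a).

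Finally, every stage is effective. Field bases can be enumerated, and computed with exactly, by means of polynomials and isolating $p$--adic balls. The orbit of $\bm\beta_k$ either repeats or leaves $X_{k-1}$ after finitely many steps, by (P1). The expansion used in Lemma \ref{lem:A} is found by testing the finite sequences in $R^m$ one after another, and this search ends by Theorem \ref{thm:per}. In Lemma \ref{lem:B}, each $K_t$ is the intersection of finitely many hyperplanes' union with a computable finite union of balls, so we can find $t$ with $K_t=\emptyset$. The other choices, including those in Proposition \ref{prop:sweep}, involve only finitely many balls and linear equations over $R$.
\end{proof}

Applying the theorem to the powers of a single number, we obtain the answer to Hermite's question in $\QQ_p$.

\begin{corollary}
Let $\vartheta\in\QQ_p$ and let $s$ be as in Theorem \ref{thm:main}. The expansion of $(\vartheta,\vartheta^2,\ldots,\vartheta^m)$ is finite if and only if $\vartheta$ is algebraic of degree at most $m$. It is infinite and eventually periodic if and only if $\vartheta$ is algebraic of degree exactly $m+1$.
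\end{corollary}

For $m=2$, this characterizes the cubic irrationals of $\QQ_p$ by periodic MCFs with partial quotients in $\ZZ[1/p]$. For $m=1$, it gives a continued fraction algorithm $a_n=s(\alpha_n)$, $\alpha_{n+1}=1/(\alpha_n-a_n)$, with $|a_n|>1$ for $n\ge1$, which is finite exactly for the rationals and periodic exactly for the quadratic irrationals.

The primes $\ell_1,\ell_2,\ell_3$ were needed only in Lemma \ref{lem:chain}. We were not able to remove them, since Proposition \ref{prop:bg} fails for $\SL_2(\ZZ)$. We therefore leave the following question.

\begin{question}
Is every quadratic irrational of $\QQ_p$ the value of an eventually periodic continued fraction $[a_0,a_1,\ldots]$ with $a_n\in\ZZ[1/p]$ and $|a_n|>1$ for all $n\ge1$?
\end{question}

\end{document}
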